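\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\TCref}{TC^{\mathrm{ref}}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
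\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{The cyclotomic trace of a noncommutative orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19D55, 14A22, 14F30, 11F80}
\keywords{Noncommutative motives, cyclotomic trace, $K(1)$-local $K$-theory, lattice conjecture, Galois representations}

\begin{abstract}
We prove the $p$-complete form of the lattice conjecture for quotients of derived categories of smooth projective varieties by arbitrary actions of finite $p$-groups. The $K(1)$-local $K$-theory of such a quotient satisfies the K\"unneth formula, and the cyclotomic trace identifies it with refined topological cyclic homology. Over a number field it is a representation of the global Galois group that is unramified almost everywhere and de Rham above $p$, with periodic cyclic homology as its de Rham module.

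These results follow from descent along $p$-groups in the $K(1)$-local category of noncommutative motives. The same descent computes the twisted sectors of a $p$-group action on any smooth and proper category as a Tate construction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Thomason \cite{Thomason}, the $K(1)$-localization of the algebraic $K$-theory of a variety is a two-periodic form of its $p$-adic \'etale cohomology. Since $K$-theory depends only on the category of perfect complexes, this suggests a definition of \'etale cohomology for any smooth and proper stable $\infty$-category. One expects a theory that has the rank of periodic cyclic homology, satisfies the K\"unneth formula, and obeys $p$-adic Hodge theory. These expectations appear in work of Kontsevich \cite{Kontsevich}, Petrov--Vologodsky \cite{PV} and Matsumoto \cite{Mat1}. Their Betti counterpart is Blanc's lattice conjecture \cite{Blanc}.

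The problem is a multiplicative one. Blumberg, Gepner and Tabuada \cite{BGT1,BGT2} constructed a symmetric monoidal category of noncommutative motives whose unit corepresents $K$-theory, and used it to characterize the cyclotomic trace. In these terms, the K\"unneth formula says that a motive belongs to the localizing subcategory generated by the unit. The target of the trace is by now much better understood than its source. Efimov proved that the category of motives is rigid \cite{Efimov}, which allowed Scholze to define a refined topological cyclic homology $\TCref$ for categories over $p$-adic fields. Matsumoto \cite{Mat2} has shown that its $K(1)$-localization gives de Rham representations of the expected rank.

However, $\TCref$ depends on a $p$-adic valuation and carries only an action of a local Galois group. Algebraic $K$-theory carries the global action, but is not known to have finite rank. The two are known to agree for admissible subcategories of derived categories of varieties (see \cite[Theorem 1.11]{Mat1} for the case of good reduction), where the comparison comes from \'etale cohomology. In this paper we compare them for orbifold categories, which in general come with no such embedding.

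\subsection*{Statement of results}

Fix a prime $p$ and write
\[
\kappa=L_{K(1)}K,\qquad \omega=L_{K(1)}\TCref ,
\]
with homotopy groups $\kappa_i$ and $\omega_i$.

\begin{definition}\label{def:orb}
Let $R$ be a commutative $\bZ[1/p]$-algebra and $X$ a smooth projective $R$-scheme. A \emph{$p$-orbifold of $X$} is an $R$-linear category obtained from $\Perf(X)$ by finitely many of the following operations:
\begin{enumerate}
\item passing to an $R$-linear semiorthogonal component;
\item passing to the equivariant category $\cT^{hG}$ for an $R$-linear action of a finite $p$-group $G$.
\end{enumerate}
\end{definition}

A $p$-orbifold is smooth and proper. The actions are arbitrary: they need not come from automorphisms of $X$, nor preserve a $t$-structure or a stability condition. For instance, they may be generated by Fourier--Mukai transforms, as for the asymmetric orbifolds of abelian and Calabi--Yau varieties.

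\begin{theorem}[see Theorems \ref{thm:kunneth} and \ref{thm:trace}]\label{thm:A}
Let $\cT$ be a $p$-orbifold over an algebraically closed field $k$ of characteristic zero.
\begin{enumerate}
\item The $\bZ_p$-modules $\kappa_i(\cT)$ are finitely generated. For every $k$-linear category $\cA$, the product map
\[
\kappa(\cT)\mathbin{\widehat\otimes}_{\kappa(k)}\kappa(\cA)\longrightarrow\kappa(\cT\otimes_k\cA)
\]
is an equivalence.
\item If $k$ is the completed algebraic closure of a $p$-adic field, the cyclotomic trace $\kappa(\cT)\to\omega(\cT)$ is an equivalence.
\end{enumerate}
\end{theorem}

No integral model is assumed in (2). This matters here, because taking equivariant objects for a $p$-group usually destroys smoothness at $p$. The theorem is deduced from the following statement about all motives.

\begin{theorem}[see Theorem \ref{thm:descent}]\label{thm:B}
Over a $\bZ[1/p]$-algebra, the $K(1)$-localization of the universal localizing invariant commutes with homotopy orbits by finite $p$-groups. Hence so does the $K(1)$-localization of every localizing invariant with values in spectra.
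\end{theorem}

As in \cite{BGT1}, localizing invariants are required to preserve filtered colimits.

\subsection*{Applications}

The main application is that the local representations of \cite{Mat2} are the restrictions of one global representation.

\begin{theorem}[see Theorem \ref{thm:galois}]\label{thm:C}
Let $X$ be a smooth projective variety over a number field $F$, and let $\cT$ be a $p$-orbifold of $X$. Then $V_i=\kappa_i(\cT_{\overline F})[1/p]$ is a continuous representation of $\Gal(\overline F/F)$ of dimension $\dim_F HP_i(\cT/F)$, with the following properties.
\begin{enumerate}
\item It is unramified at all but finitely many places.
\item At each place $v\mid p$ it is de Rham, and $D_{\dR}(V_i)\cong HP_i(\cT_{F_v}/F_v)$ with its Hodge filtration.
\item Every composition factor of its reduction modulo $p$ is a composition factor of some $H^s_{\textup{\'et}}(X_{\overline F},\mu_p^{\otimes t})$.
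\end{enumerate}
\end{theorem}

Thus $V_i$ is geometric in the sense of Fontaine and Mazur. Over the complex numbers we obtain the following statement about Blanc's topological $K$-theory.

\begin{corollary}[see Corollary \ref{cor:blanc}]\label{cor:D}
For a $p$-orbifold $\cT$ over $\bC$, the $\bZ_p$-module $\pi_i(\Ktop(\cT)^\wedge_p)$ is finitely generated of rank $\dim_{\bC}HP_i(\cT/\bC)$.
\end{corollary}

The next application needs no variety. Let $HP^{\mathrm{tw}}_i(\cT,G)$ be the cokernel of the induction map $HP_i(\cT)\to HP_i(\cT^{hG})$; this is the contribution of the twisted sectors.

\begin{theorem}[see Theorem \ref{thm:smith}]\label{thm:E}
Let a finite $p$-group $G$ act on any smooth and proper category $\cT$ over a $p$-adic field $L$, with completed algebraic closure $C$. Then $\pi_i(\omega(\cT_C)^{tG})$ is a de Rham representation of $\Gal(\overline L/L)$ with de Rham module $HP_i^{\mathrm{tw}}(\cT,G)$.
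\end{theorem}

These results fall short of the general conjectures in two respects. First, they do not prove the K\"unneth formula for all smooth and proper categories. Proposition~\ref{prop:sharp} locates the limit of the method: if the K\"unneth property were preserved by quotients by a single cyclic group of prime order $q\neq p$, it would hold for every category. Second, Corollary~\ref{cor:D} does not imply Blanc's conjecture in its original form, even for $p$-orbifolds, because $p$-completion does not determine rationalization.

Finally, we describe what is borrowed. The case of Theorem~\ref{thm:B} concerning $K$-theory itself is the descent theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN}, later extended in \cite{BCSY}. All the $p$-adic Hodge theory comes from \cite{Mat2}. Our contribution is to lift descent to motives by means of Efimov's theorem, so that it applies to both sides of the trace, and to draw the consequences above. Given these inputs, the proofs are short. Reading a Tate construction as the cohomology of a fixed locus is the principle of Smith theory; see \cite{TV} for its use in producing congruences of Galois representations. Proposition~\ref{prop:sharp} is modeled on a reduction of the universal coefficient problem for $C^*$-algebras due to Barlak and Szab\'o \cite{BS}.

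\subsection*{Notations}

For a commutative ring $R$, an $R$-linear category means a small idempotent-complete $R$-linear stable $\infty$-category. These form a presentably symmetric monoidal $\infty$-category $\Cat_R$. Base change is denoted by a subscript. A $p$-adic field is a finite extension of $\bQ_p$. We write $L_1$ for localization at $p$-local complex $K$-theory, which is smashing, and $\widehat\otimes$ for the $K(1)$-local tensor product.

\section{Background on motives and the refined trace}

Let $\cU\colon\Cat_R\to\cM_R$ be the universal localizing invariant. The $\infty$-category $\cM_R$ is stable and presentably symmetric monoidal, and $\cU$ is symmetric monoidal. The objects $\cU(\cA)$ generate $\cM_R$ as a localizing subcategory. The unit $\one$ is compact, and $K=\Map(\one,-)$ extends nonconnective $K$-theory. These facts are due to \cite{BGT1,BGT2} over the sphere; see \cite{HSS} for a general base.

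\begin{theorem}[Efimov {\cite[Theorem 0.3]{Efimov}}; see also {\cite[Theorem 1.1]{Ramzi}}]\label{thm:efimov}
The category $\cM_R$ is rigid. In particular it is dualizable, and $M\mapsto K(M\otimes-)$ is an equivalence from $\cM_R$ to the category of colimit-preserving functors $\cM_R\to\Sp$.
\end{theorem}

Put $\hM_R=\cM_R\otimes\Sp_{K(1)}$. Concretely, this is the category of $p$-complete $L_1\bS$-modules in $\cM_R$. The localization $\cM_R\to\hM_R$ is symmetric monoidal, and it kills $M$ exactly when $M\otimes L_1\bS/p\simeq0$. We write $\hU\colon\Cat_R\to\hM_R$ for the composite with $\cU$.

A colimit-preserving functor $E\colon\cM_R\to\Sp$ induces a colimit-preserving functor $\hM_R\to\Sp_{K(1)}$, sending $\hU(\cA)$ to $L_{K(1)}E(\cA)$. For $E=K$ we call this functor $\kappa$. Since $K$ is a colimit-preserving right adjoint of $\Sp\to\cM_R$, the functor $\kappa$ is right adjoint to $\Sp_{K(1)}\to\hM_R$. In other words, $\kappa$ is corepresented by the unit.

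\begin{lemma}\label{lem:detect}
An object $Q$ of $\cM_R$ vanishes in $\hM_R$ if $K(Q\otimes\cU(\cB))$ is $K(1)$-acyclic for every $\cB\in\Cat_R$.
\end{lemma}

\begin{proof}
Put $Q'=Q\otimes L_1\bS/p$. A spectrum is $K(1)$-acyclic exactly when its tensor product with $L_1\bS/p$ vanishes. Hence the colimit-preserving functor $K(Q'\otimes-)$ vanishes on the generators $\cU(\cB)$, and so it is zero. Theorem~\ref{thm:efimov} gives $Q'\simeq0$.
\end{proof}

\subsection*{Group actions}

An action of a finite group $G$ on an $R$-linear category $\cA$ is a functor $BG\to\Cat_R$. Its colimit $\cA_{hG}$ is computed on underlying idempotent-complete stable $\infty$-categories, and it commutes with tensor products and base change. We write $\ind\colon\cA\to\cA_{hG}$ for the canonical functor.

Suppose that $|G|$ is invertible in $R$. Then every equivariant object is a retract of an induced one, and so $\cA_{hG}\simeq\cA^{hG}$. This category is smooth and proper if $\cA$ is; see \cite[\S3]{Perry}. In particular, $p$-orbifolds are smooth and proper and are stable under base change.

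\begin{theorem}[Clausen--Mathew--Naumann--Noel {\cite[Theorem C and \S4]{CMNN}}; see also {\cite[Theorem A]{BCSY}}]\label{thm:cmnn}
Let a finite $p$-group $G$ act on a small idempotent-complete stable $\infty$-category $\cA$ on which $p$ is invertible. Then $K(\cA)_{hG}\to K(\cA_{hG})$ is a $K(1)$-equivalence.
\end{theorem}

\subsection*{Refined topological cyclic homology}

Let $L$ be a $p$-adic field, $C$ its completed algebraic closure, and $\cO_C$ the ring of integers of $C$. Since $THH$ is a localizing invariant with values in cyclotomic spectra, $TC(-;\bZ_p)$ extends to an exact functor on $\cM_{\cO_C}$. It receives the cyclotomic trace from $K$.

By dualizability, the colimit functor $\Ind(\cM_{\cO_C}^{\omega_1})\to\cM_{\cO_C}$ has a left adjoint. To define $\TCref(M)$, one applies this left adjoint to $M$, applies $TC(-;\bZ_p)$ termwise, and takes the colimit; see \cite[\S2]{Mat2}. The resulting functor preserves colimits, and it agrees with $TC(-;\bZ_p)$ on compact objects. The same procedure leaves $K$ unchanged, so the trace lifts to a transformation $K\to\TCref$. Restricting scalars from $C$ to $\cO_C$ and localizing, we obtain
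\begin{equation}\label{eq:trace}
\tr\colon\kappa\longrightarrow\omega ,
\end{equation}
a transformation of colimit-preserving functors $\hM_C\to\Sp_{K(1)}$. The construction is functorial in automorphisms of $\cO_C$. On categories defined over $L$, the map \eqref{eq:trace} is therefore $\Gal(\overline L/L)$-equivariant.

\begin{theorem}[Matsumoto {\cite[Theorem 1.2]{Mat2}}]\label{thm:mat}
Let $\cT$ be smooth and proper over $L$. Then $\omega_i(\cT_C)[1/p]$ is a finite-dimensional continuous de Rham representation of $\Gal(\overline L/L)$. There is an isomorphism of filtered vector spaces
\[
D_{\dR}\bigl(\omega_i(\cT_C)[1/p]\bigr)\cong HP_i(\cT/L),
\]
natural in exact $L$-linear functors.
\end{theorem}

\section{The localizing subcategory generated by the unit}

The unit of $\hM_R$ has endomorphism ring $\kappa(R)$. Hence there is a colimit-preserving symmetric monoidal functor
\[
\Phi\colon\Mod_{\kappa(R)}(\Sp_{K(1)})\longrightarrow\hM_R
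\]
with right adjoint $\kappa$. For a module $V$ and a motive $N$, the projection map
\begin{equation}\label{eq:proj}
V\mathbin{\widehat\otimes}_{\kappa(R)}\kappa(N)\longrightarrow\kappa(\Phi(V)\otimes N)
\end{equation}
is an equivalence, since both sides preserve colimits in $V$ and they agree for $V=\kappa(R)$. Taking $N=\one$ shows that $\Phi$ is fully faithful. Its image is thus the localizing subcategory generated by $\one$, and in particular it is closed under retracts.

\begin{definition}
An object of $\hM_R$ is \emph{Tate} if it lies in the image of $\Phi$. An $R$-linear category $\cA$ is \emph{Tate at $p$} if $\hU(\cA)$ is Tate.
\end{definition}

The following criterion is a standard use of duality.

\begin{lemma}\label{lem:criterion}
For a dualizable object $M$ of $\hM_R$, the following are equivalent:
\begin{enumerate}
\item $M$ is Tate;
\item the map $\kappa(M)\mathbin{\widehat\otimes}_{\kappa(R)}\kappa(N)\to\kappa(M\otimes N)$ is an equivalence for every $N$;
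\item this map is an equivalence for $N=M^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence \eqref{eq:proj} shows that (1) implies (2), and (2) implies (3). By \eqref{eq:proj} and duality, the map in (3) is identified with the map
\[
\Map(M,\Phi\kappa(M))\longrightarrow\Map(M,M)
\]
induced by the counit. If it is an equivalence, the identity of $M$ lifts, and so $M$ is a retract of $\Phi\kappa(M)$.
\end{proof}

For the rest of this section, $k$ is an algebraically closed field of characteristic zero. By Suslin's theorems \cite{Suslin1,Suslin2}, $\kappa(k)\simeq KU^\wedge_p$, and extensions of such fields induce equivalences on $\kappa$.

\begin{lemma}\label{lem:finite}
Let $\cT$ be smooth and proper over $k$, and Tate at $p$.
\begin{enumerate}
\item The $\bZ_p$-modules $\kappa_i(\cT)$ are finitely generated.
\item For every algebraically closed extension $k'$ of $k$, the map $\kappa(\cT)\to\kappa(\cT_{k'})$ is an equivalence.
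\end{enumerate}
\end{lemma}

\begin{proof}
The motive $M=\hU(\cT)$ is dualizable, with dual $\hU(\cT^{\mathrm{op}})$. Condition (3) of Lemma~\ref{lem:criterion} is symmetric, so the dual is also Tate. Since $\Phi$ is fully faithful and symmetric monoidal, $V=\kappa(M)$ is a dualizable $K(1)$-local $KU^\wedge_p$-module.

The module $KU/p$ is compact among $K(1)$-local $KU^\wedge_p$-modules, and hence so is $V/p$. As $KU/p$ is a ring whose homotopy is the graded field $\bF_p[\beta^{\pm1}]$, the module $V/p$ is a sum of shifts of $KU/p$. Compactness makes this sum finite. Thus $\pi_iV$ is a derived $p$-complete group with $(\pi_iV)/p$ finite, which proves (1).

For (2), the map $\kappa(M)\to\kappa(M_{k'})$ is a transformation of colimit-preserving functors on $\hM_k$. It is an equivalence on the unit, and hence on all Tate objects.
\end{proof}

\begin{proposition}\label{prop:variety}
If $X$ is smooth and projective over $k$, then $\Perf(X)$ is Tate at $p$.
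\end{proposition}

\begin{proof}
The category $\Perf(X)$ is self-dual, and $\Perf(X)\otimes_k\Perf(X)\simeq\Perf(X\times X)$. By Lemma~\ref{lem:criterion}, it suffices to prove the K\"unneth formula for $\kappa(X\times X)$. Thomason's descent spectral sequence \cite[\S4]{Thomason}
\begin{equation}\label{eq:thomason}
H^s_{\textup{\'et}}(Y,\mu_p^{\otimes t})\Longrightarrow\pi_{2t-s}(\kappa(Y)/p)
\end{equation}
shows that $\kappa(X)$ and $\kappa(X\times X)$ are invariant under extension of algebraically closed fields. Since $X$ is defined over a countable algebraically closed field, we may assume that $k=\bC$. In that case $\kappa(Y)$ is the $p$-completed topological $K$-theory of $Y(\bC)$, compatibly with products \cite[\S4]{Thomason}. The claim is then the K\"unneth formula for finite complexes.
\end{proof}

\section{Descent along $p$-groups}

\begin{theorem}\label{thm:descent}
Let $R$ be a commutative $\bZ[1/p]$-algebra, and let a finite $p$-group $G$ act on $\cA\in\Cat_R$. Then the assembly map
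\[
\hU(\cA)_{hG}\longrightarrow\hU(\cA_{hG})
\]
is an equivalence in $\hM_R$. Consequently, $E(\cA)_{hG}\to E(\cA_{hG})$ is a $K(1)$-equivalence for every localizing invariant $E\colon\Cat_R\to\Sp$.
\end{theorem}

\begin{proof}
Let $Q$ be the cofiber of $\cU(\cA)_{hG}\to\cU(\cA_{hG})$ in $\cM_R$, and let $\cB\in\Cat_R$ carry the trivial action. The functor $K(-\otimes\cU(\cB))$ preserves colimits, and $\cA_{hG}\otimes_R\cB\simeq(\cA\otimes_R\cB)_{hG}$. Hence $K(Q\otimes\cU(\cB))$ is the cofiber of
\[
K(\cA\otimes_R\cB)_{hG}\longrightarrow K\bigl((\cA\otimes_R\cB)_{hG}\bigr).
\]
This is $K(1)$-acyclic by Theorem~\ref{thm:cmnn}, so $Q$ vanishes in $\hM_R$ by Lemma~\ref{lem:detect}. For the last assertion, apply the colimit-preserving functor $\hM_R\to\Sp_{K(1)}$ induced by $E$.
\end{proof}

\begin{theorem}\label{thm:kunneth}
A $p$-orbifold $\cT$ over an algebraically closed field $k$ of characteristic zero is Tate at $p$. In particular, the $\bZ_p$-modules $\kappa_i(\cT)$ are finitely generated, and
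\[
\kappa(\cT)\mathbin{\widehat\otimes}_{\kappa(k)}\kappa(\cA)\simeq\kappa(\cT\otimes_k\cA)
\]
for every $\cA\in\Cat_k$.
\end{theorem}

\begin{proof}
We use induction on the number of operations in Definition~\ref{def:orb}, starting from Proposition~\ref{prop:variety}. The motive of a semiorthogonal component is a retract of the motive of the ambient category. By Theorem~\ref{thm:descent}, the motive $\hU(\cT^{hG})\simeq\hU(\cT_{hG})$ is a colimit of copies of $\hU(\cT)$. Both operations therefore preserve the property of being Tate at $p$. The remaining assertions follow from Lemmas~\ref{lem:criterion} and \ref{lem:finite}.
\end{proof}

The proof shows that orbits by $p$-groups preserve the Tate property for arbitrary categories, smooth and proper or not. For any other prime, the same statement is as strong as the K\"unneth formula in general.

\begin{proposition}\label{prop:sharp}
Let $k$ be algebraically closed of characteristic zero, and let $G$ be cyclic of prime order $q\neq p$. Suppose that $\cB_{hG}$ is Tate at $p$ whenever $G$ acts on a $k$-linear category $\cB$ with $\cU(\cB)\simeq0$. Then every $k$-linear category is Tate at $p$.
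\end{proposition}

\begin{proof}
Let $\chi$ be a nontrivial character of $G$. Tensoring with the complex of representations $W=k\oplus\chi[1]$ is an equivariant endofunctor of $\Perf(k)$ with its trivial action. Let $\cZ$ be the colimit of the iterates of this functor. Since $W$ has Euler characteristic zero, $\cU(\cZ)\simeq0$.

On the other hand, $\cU(\Perf(k)_{hG})\simeq\one^{\oplus q}$, and $W$ acts on it by the matrix $1-P$, where $P$ is a cyclic permutation matrix. Over $\bZ[1/q]$, this matrix is conjugate to the direct sum of a zero block of size one and an invertible block of size $q-1$. Hence $\hU(\cZ_{hG})\simeq\one^{\oplus(q-1)}$.

For any $\cA$, the category $\cB=\cA\otimes_k\cZ$ thus has zero motive and satisfies $\hU(\cB_{hG})\simeq\hU(\cA)^{\oplus(q-1)}$. The hypothesis makes $\hU(\cA)$ a retract of a Tate object.
\end{proof}

\section{The cyclotomic trace}

In this section $L$ is a $p$-adic field, with completed algebraic closure $C$.

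\begin{lemma}\label{lem:unit}
The trace $\kappa(C)\to\omega(C)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fiber of $\one\to\cU(\Perf(C))$ in $\cM_{\cO_C}$. For $\cB\in\Cat_{\cO_C}$, the spectrum $K(\Gamma\otimes\cU(\cB))$ is the fiber of $K(\cB)\to K(\cB[1/p])$. This map is a $K(1)$-equivalence by the theorem of Bhatt, Clausen and Mathew \cite[Theorem 1.1]{BCM}, which covers $E_1$-algebras over $\bZ$ and extends to $\bZ$-linear categories by filtered colimits. By Lemma~\ref{lem:detect}, $\Gamma$ vanishes in $\hM_{\cO_C}$.

It therefore suffices to evaluate the trace on the unit of $\cM_{\cO_C}$. The unit is compact, so the map in question is the $K(1)$-localization of $K(\cO_C)\to TC(\cO_C;\bZ_p)$. Now $\cO_C$ is a strictly henselian local ring of residue characteristic $p$. For such a ring, the trace from connective $K$-theory is an equivalence modulo $p$ \cite[Theorem C]{CMM}, and passage to connective covers does not affect $K(1)$-localization.
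\end{proof}

\begin{theorem}\label{thm:trace}
The trace $\kappa(\cT)\to\omega(\cT)$ is an equivalence for every $p$-orbifold $\cT$ over $C$. If $\cT$ is a $p$-orbifold over $L$, then $\kappa_i(\cT_C)[1/p]$ is a de Rham representation of $\Gal(\overline L/L)$, with filtered de Rham module $HP_i(\cT/L)$.
\end{theorem}

\begin{proof}
Both functors in \eqref{eq:trace} preserve colimits. By Lemma~\ref{lem:unit}, the trace is therefore an equivalence on all Tate objects, and these include the motives of $p$-orbifolds by Theorem~\ref{thm:kunneth}. The second assertion follows from the equivariance of the trace and Theorem~\ref{thm:mat}.
\end{proof}

For a general smooth and proper category we do not control the source of the trace, but descent still applies to the target.

\begin{theorem}\label{thm:smith}
Let a finite $p$-group $G$ act on a smooth and proper $L$-linear category $\cT$. Then there is a Galois-equivariant equivalence
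\[
\omega\bigl((\cT^{hG})_C\bigr)\simeq\omega(\cT_C)^{hG}.
\]
Moreover, $\pi_i(\omega(\cT_C)^{tG})$ is a de Rham representation with de Rham module $HP^{\mathrm{tw}}_i(\cT,G)$.
\end{theorem}

\begin{proof}
Put $Y=\omega(\cT_C)$, and form $Y_{hG}$ and $Y^{tG}$ in spectra. By $K(1)$-local Tate vanishing \cite{HS}, the norm $Y_{hG}\to Y^{hG}$ is a $K(1)$-localization. By Theorem~\ref{thm:descent}, so is the assembly map $Y_{hG}\to\omega((\cT_{hG})_C)$. This gives the first assertion, and it identifies $Y^{tG}$ with the cofiber of the assembly map.

The source and target of the norm are $L_1$-local, since $L_1$ is smashing. Thus $Y^{tG}$ is $L_1$-local and $K(1)$-acyclic, and hence rational. We may therefore compute it after inverting $p$. The map
\[
\pi_i(Y_{hG})[1/p]=(\pi_iY[1/p])_G\longrightarrow\pi_i(Y^{hG})[1/p]
\]
is injective, because its composite with the map to $\pi_iY[1/p]$ is the algebraic norm. The long exact sequence gives
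\[
\pi_i(Y^{tG})\cong\coker\Bigl(\ind\colon\omega_i(\cT_C)[1/p]\longrightarrow\omega_i\bigl((\cT_{hG})_C\bigr)[1/p]\Bigr).
\]
The functor $\ind$ is defined over $L$, so Theorem~\ref{thm:mat} applies to it. Quotients of de Rham representations are de Rham, and $D_{\dR}$ is exact on de Rham representations. This proves the second assertion.
\end{proof}

\section{Galois representations}

To treat the places away from $p$, we spread out the group actions. Although an action involves infinitely many coherences, on a smooth and proper category only finitely many of them matter.

\begin{lemma}\label{lem:spread}
Let $R$ be a filtered colimit of commutative $\bZ[1/p]$-algebras $R_\alpha$. Every $p$-orbifold over $R$ is the base change of a $p$-orbifold over some $R_\alpha$.
\end{lemma}

\begin{proof}
Smooth projective schemes descend to a finite stage. By induction, it is enough to descend each of the two operations, given a smooth and proper category $\cT$ over some $R_0$. We use that
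\[
\Fun_{R_\alpha}(\cT_{R_\alpha},\cT_{R_\alpha})\simeq(\cT^{\mathrm{op}}\otimes_{R_0}\cT)_{R_\alpha},
\]
so that the colimit of these categories is $\Fun_R(\cT_R,\cT_R)$.

A two-term semiorthogonal decomposition is specified by a morphism of endofunctors $e\colon P\to\mathrm{id}$ such that $Pe$ and $eP$ are equivalences. The morphism and both conditions descend to a finite stage. Longer decompositions are obtained by iteration.

An action of $G$ is a pointed map $BG\to B\Aut(\cT_R)$, and the target is the filtered colimit of the spaces $B\Aut(\cT_{R_\alpha})$. For $j\geq1$, we have
\[
\pi_{j+2}B\Aut(\cT_{R_\alpha})\cong HH^{-j}(\cT_{R_\alpha}/R_\alpha).
\]
The Hochschild cochain complex of $\cT$ is perfect over $R_0$ and commutes with base change. Hence these groups vanish for large $j$, uniformly in $\alpha$. Since $BG$ has finite skeleta, pointed maps out of $BG$ commute with filtered colimits of uniformly truncated spaces. So the action descends as well.
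\end{proof}

\begin{proposition}\label{prop:basechange}
Let $F$ be a number field, $w\nmid p$ a finite place, and $\cO\subset\overline F$ a strict henselization of the local ring at $w$. For every $p$-orbifold $\cT$ over $\cO$, the map $\kappa(\cT)\to\kappa(\cT_{\overline F})$ is an equivalence.
\end{proposition}

\begin{proof}
For $X$ smooth and projective over $\cO$, the proper and smooth base change theorems give
\[
H^s_{\textup{\'et}}(X,\mu_p^{\otimes t})\cong H^s_{\textup{\'et}}(X_{\overline F},\mu_p^{\otimes t}).
\]
The spectral sequence \eqref{eq:thomason}, which applies to both schemes, proves the claim for $\Perf(X)$ modulo $p$. This suffices, since both sides are $p$-complete.

The claim passes to semiorthogonal components, since a retract of an equivalence is an equivalence. It passes from $\cT$ to $\cT_{hG}$ by Theorem~\ref{thm:descent}, applied over $\cO$ and over $\overline F$, and by the naturality of assembly.
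\end{proof}

\begin{theorem}\label{thm:galois}
Let $X$ be a smooth projective variety over a number field $F$, and let $\cT$ be a $p$-orbifold of $X$. Then $V_i=\kappa_i(\cT_{\overline F})[1/p]$ is a continuous representation of $\Gal(\overline F/F)$ of dimension $\dim_FHP_i(\cT/F)$, and it has properties \textup{(1)--(3)} of Theorem~\ref{thm:C}. Its restriction to a decomposition group at $v\mid p$ is the representation attached to $\cT_{F_v}$ in Theorem~\ref{thm:mat}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kunneth}, the groups $\pi_i(\kappa(\cT_{\overline F})/p^n)$ are finite, and $\kappa_i(\cT_{\overline F})$ is their inverse limit. The functor $\kappa/p^n\simeq K\otimes L_1\bS/p^n$ preserves filtered colimits as a functor to spectra. So each of these finite groups is the colimit of the corresponding groups over the finite extensions of $F$, and all its elements have open stabilizers. This proves continuity.

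By Lemma~\ref{lem:spread}, $\cT$ extends to a $p$-orbifold over $\cO_F[1/N]$ for some multiple $N$ of $p$. Let $w\nmid N$ be a finite place, and let $\cO$ be as in Proposition~\ref{prop:basechange}. The inertia group at $w$ acts on $\overline F$ by $\cO$-algebra automorphisms, so it fixes every class that comes from the model over $\cO$. By Proposition~\ref{prop:basechange}, all classes do. This proves (1).

Let $v\mid p$, and choose an embedding of $\overline F$ into the completed algebraic closure $C$ of $F_v$. By Lemma~\ref{lem:finite} and Theorem~\ref{thm:trace}, the maps
\[
\kappa(\cT_{\overline F})\longrightarrow\kappa(\cT_C)\xrightarrow{\ \tr\ }\omega(\cT_C)
\]
are equivalences, and they are equivariant for the decomposition group. This proves (2) and the last assertion. It also gives the dimension, since periodic cyclic homology of a smooth and proper category commutes with extension of the ground field.

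For (3), let $\Sigma$ be the set of composition factors of the Galois modules $H^s_{\textup{\'et}}(X_{\overline F},\mu_p^{\otimes t})$, for all $s$ and $t$. The reduction of the lattice $\kappa_i(\cT_{\overline F})/\mathrm{torsion}$ is a subquotient of $\pi_i(\kappa(\cT_{\overline F})/p)$. It therefore suffices to show that, for all $i$, the composition factors of the latter group lie in $\Sigma$. For $\Perf(X)$ this follows from \eqref{eq:thomason}, and the property passes to retracts.

Suppose that it holds for $\cT$, and that a finite $p$-group $G$ acts on $\cT$ over $F$. Put $Y=\kappa(\cT_{\overline F})/p$, which has commuting actions of $G$ and $\Gal(\overline F/F)$. The spectrum $Y_{hG}$ is $L_1$-local and is annihilated by $p^2$, so it is already $K(1)$-local. Theorem~\ref{thm:descent} gives
\[
\kappa\bigl((\cT_{hG})_{\overline F}\bigr)/p\simeq Y_{hG}.
\]
The skeleta of $BG$ induce an exhaustive increasing filtration of the finite group $\pi_i(Y_{hG})$ by Galois submodules. Its $s$-th graded piece is a subquotient of a finite direct sum of copies of $\pi_{i-s}Y$. All composition factors thus lie in $\Sigma$, which completes the induction.
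\end{proof}

\begin{corollary}\label{cor:blanc}
For a $p$-orbifold $\cT$ over $\bC$, the $\bZ_p$-module $\pi_i(\Ktop(\cT)^\wedge_p)$ is finitely generated of rank $\dim_{\bC}HP_i(\cT/\bC)$.
\end{corollary}

\begin{proof}
Blanc's $\Ktop(\cT)$ is obtained from the $ku$-module $K^{\mathrm{st}}(\cT)$ by inverting the Bott class, so its $p$-completion is $L_{K(1)}K^{\mathrm{st}}(\cT)$. Antieau and Heller \cite{AH} proved that $K(\cT)\to K^{\mathrm{st}}(\cT)$ is an equivalence modulo $p$. Hence $\Ktop(\cT)^\wedge_p\simeq\kappa(\cT)$, and finite generation follows from Theorem~\ref{thm:kunneth}.

By Lemma~\ref{lem:spread}, $\cT$ is the base change of a $p$-orbifold $\cT'$ over a finitely generated subfield $k\subset\bC$. Since $\bQ_p$ has infinite transcendence degree, $k$ embeds in a $p$-adic field $L$. Extend this to an embedding of $\overline k$ in the completed algebraic closure $C$ of $L$. Lemma~\ref{lem:finite} gives
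\[
\kappa(\cT)\simeq\kappa(\cT'_{\overline k})\simeq\kappa(\cT'_C).
\]
By Theorem~\ref{thm:trace}, the rank of $\kappa_i(\cT'_C)$ is $\dim_LHP_i(\cT'_L/L)$, which equals $\dim_{\bC}HP_i(\cT/\bC)$.
\end{proof}

\end{document}
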